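\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\ff}[2]{(#1)^{\underline{#2}}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\divi}{div}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Lyapunov exponents close to one]{Rigidity of Teichm\"uller curves with a\\ Lyapunov exponent close to one}
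\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a primitive Teichm\"uller curve in genus $g$ is a Bouw--M\"oller curve as soon as one Galois conjugate of the generating form has Lyapunov exponent at least $1-g^{-2/3}/32$. Nothing is assumed about the stratum, the degree of the trace field or the rest of the Jacobian. The proof applies the torsion condition at the critical points of the modular embedding, rather than at the cusps, and leads to a wave equation whose algebraic solutions can be determined.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A flat surface $(X,\omega)$ is a \emph{Veech surface} if its $\mathrm{SL}_2(\RR)$-orbit projects to an algebraic curve in the moduli space $\cM_g$, called a \emph{Teichm\"uller curve}. The surface and the curve are \emph{primitive} if $\omega$ is not pulled back from lower genus. The traces of the Veech group generate a totally real field $K$ of degree at most $g$, and we always assume $K\neq\QQ$. Every embedding $\sigma\ne\mathrm{id}$ of $K$ determines a \emph{conjugate eigenform} $\eta=\omega^\sigma$ on $X$ and a Lyapunov exponent $\lambda_\sigma\in(0,1)$.

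Apart from examples of bounded genus (see \cite{McM23}, and \cite{Lam} for a recent series in genus $13$), the only known primitive Teichm\"uller curves are the \emph{Bouw--M\"oller curves} \cite{BM10,Hoo13,Wri13}. They include Veech's regular polygons. Let $T_m$ be the Chebyshev polynomial with $T_m(a+a^{-1})=a^m+a^{-m}$, and consider the flat surface
\begin{equation}\label{eq:BM}
 P_{m,n}:\quad v^n=T_m(y),\qquad \omega=\frac{dv}{T_m'(y)}.
\end{equation}
It is the Bouw--M\"oller surface of type $(m,n)$, or a double cover of it if $m$ and $n$ are both even. The equations of \cite{Wri13} are obtained by using $\pm(y^2-2)$ as a coordinate. One would like to know whether all primitive Teichm\"uller curves of large genus arise in this way.

The existing results towards a classification are of three kinds. First, some loci in low genus are completely understood. This holds in genus two \cite{McM05,McM06}, and for the Prym loci $\mathrm{Prym}(2,1,1)$ and $\mathrm{Prym}(2,2)$ by the work of Lanneau and M\"oller \cite{LM17}, completed in \cite{BF22}. Second, there are finiteness theorems in each fixed genus \cite{BHM16,EFW18}. Third, the algebraically primitive curves, those with $[K:\QQ]=g$, have been classified in the hyperelliptic components by Lee \cite{Lee1,Lee2} (for $g\ge5$ in the minimal stratum), following Winsor \cite{Win22} in genus three.

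In this paper we prove a classification statement that covers all strata and all trace fields at once. The Harder--Narasimhan bounds of Yu and Zuo \cite{YZ13} show that $1-\lambda_\sigma$ is at least of order $1/g$. We determine the curves at the top of this range.

\begin{Thm}\label{thm:main}
Let $(X,\omega)$ be a Veech surface of genus $g$. Suppose that
\[
 \lambda_\sigma\;\ge\;1-\tfrac1{32}\,g^{-2/3}
\]
for some $\sigma\neq\mathrm{id}$. Then $(X,\omega)$ is a translation cover of a surface that generates a Bouw--M\"oller curve. In particular, if $(X,\omega)$ is primitive, it generates a Bouw--M\"oller curve.
\end{Thm}

By the formulas for the exponents in \cite{BM10,Wri13}, the hypothesis holds for $P_{m,n}$ whenever $n$ is prime to $3m$ and large compared with $m^2$. Since only finitely many $P_{m,n}$ have a trace field of given degree, we obtain a statement about all genera together.

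\begin{Cor}\label{cor:degree}
Among the primitive Teichm\"uller curves of all genera whose trace field has a given degree, all but finitely many satisfy $\lambda_\sigma<1-g^{-2/3}/32$ for every $\sigma\neq\mathrm{id}$.
\end{Cor}

In the minimal stratum the hypothesis can be replaced by one that does not mention Lyapunov exponents.

\begin{Cor}\label{cor:gauss}
Let $C$ be a primitive Teichm\"uller curve in $\Omega\cM_g(2g-2)$. If for some $\sigma\ne\mathrm{id}$ the function $\omega^\sigma/\omega$ has degree at most $g^{1/6}/4$ on a general fibre, then $C$ is a Bouw--M\"oller curve.
\end{Cor}

These results fall short of a classification in large genus, and we do not know whether $g^{-2/3}/32$ can be replaced by an absolute constant.

The proof has three steps. At a critical point of the modular embedding, the torsion condition determines the family to very high order, and $\eta/\omega$ turns out to be a Chebyshev polynomial (Section~\ref{sec:critical}). Degree estimates spread this information over the whole curve and produce new rank two summands of the variation of Hodge structure (Section~\ref{sec:global}). These summands force $\omega$ to satisfy a wave equation (Section~\ref{sec:wave}), which we solve in Section~\ref{sec:solve}.

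The torsion condition is due to M\"oller \cite{Mo06b}; it was used for curves that are not algebraically primitive in \cite{LM17}. The link between large exponents and high vanishing of $\eta$ is taken from \cite{YZ13,BHM16}. Splitting off summands by means of Higgs subbundles of degree zero is the method of \cite{VZ04,Mo06a}. Chebyshev polynomials also appear, at the cusps, in \cite{Lee2}.

\section{Eigenforms and the torsion condition}\label{sec:setup}

\subsection{The family}
We replace the Veech group by a torsion free subgroup $\Gamma$ of finite index, and we are free to shrink $\Gamma$ later. We may then assume that there is a stable family $\pi:\cX\to\overline C$ over the compactification of $C=\HH/\Gamma$, with unipotent local monodromy, on which the zeros of $\omega$ are disjoint sections $P_i$. Let $n_i-1$ be the order of $\omega$ at $P_i$, and put $N=\sum n_i\le 4g$. We use the following facts.

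(a) The forms $\omega$ and $\eta$ span line bundles $L$ and $L_\sigma$. They are the $(1,0)$-parts of rank two summands of $R^1\pi_*\RR$, hence direct summands of the Hodge bundle $\cH$. The Higgs field identifies $L^2$ with the logarithmic cotangent bundle of $\overline C$ \cite{Mo06a}. With $\ell=\deg L$ one has $\deg L_\sigma=\lambda_\sigma\ell$ \cite{BM10}.

(b) The relative dualizing sheaf is $\omega_\pi=\pi^*L\bigl(\sum(n_i-1)P_i\bigr)$, and $P_i^2=-\ell/n_i$ \cite{CM12}.

(c) Let $\Theta:\cH\to\cH^*\otimes L^2$ be the Higgs field. A graded $\Theta$-invariant subsheaf of $\cH\oplus\cH^*$ has degree at most zero. If the degree is zero, it comes from a complex sub-variation of Hodge structure \cite{Sim90,VZ04}. In particular, quotients of $\cH$ have non-negative degree, also after a finite base change, and subsheaves of $\cH$ have slope at most $\ell$.

Put $\mu=1-\lambda_\sigma$, $\cM=L\otimes L_\sigma^{-1}$ and $x=\eta/\omega$. Let $d_i\ge0$ be the pole order of $x$ at $P_i$ on a general fibre and $D_\infty=\sum d_iP_i$. Then $x$ is a section of $\pi^*\cM(D_\infty)$. If $d_i>0$, its leading coefficient along $P_i$ is a non-zero section of a line bundle of degree $(\mu-d_i/n_i)\ell$. Hence
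\begin{equation}\label{eq:di}
 d_i\le\mu n_i,\qquad 2\le\sum d_i\le d:=\mu N .
\end{equation}
The hypothesis of Theorem~\ref{thm:main} implies
\begin{equation}\label{eq:hyp}
 \mu d^2\le 1/2048 ,
\end{equation}
which we assume until the theorem is proved.

\subsection{The torsion condition}
By \cite{Mo06b}, the difference of two zeros is torsion in the factor of the Jacobian with real multiplication by $K$. So the relative periods of $\omega$ and of $\eta$ are the same rational combinations of their absolute periods. Let $\varphi:\HH\to\HH$ be the period map of $\eta$, that is, the $\sigma$-component of the modular embedding. With suitable normalizations, every \emph{relative} cycle $\gamma$ then satisfies
\begin{equation}\label{eq:torsion}
 \int_\gamma\omega=\sa(\gamma)+\tau\,\sfb(\gamma),\qquad
 \int_\gamma\eta=\sa'(\gamma)+\varphi(\tau)\,\sfb'(\gamma),
\end{equation}
where $\sa,\sfb,\sa',\sfb'$ do not depend on $\tau\in\HH$. Locally we may replace $\tau$ and $\varphi$ by complex M\"obius transforms, rescaling $\omega$ and $\eta$ accordingly. This preserves the shape of \eqref{eq:torsion}.

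\subsection{Critical points}
The number $\Theta(\beta)(\beta')$ is the value of the Kodaira--Spencer class on the product $\beta\beta'$. If $F\omega$ and $F'\omega$ are holomorphic, we may therefore write
\[
 \av{FF'}=\Theta(F\omega)(F'\omega)\,/\,\Theta(\omega)(\omega).
\]
The section $f=\av{x^2}$ of $\cM^2$ is a constant multiple of $\varphi'$ on $\HH$. It does not vanish at the cusps, since the conjugate of a non-trivial unipotent matrix is non-trivial. So $f$ has $2\mu\ell$ zeros in $C$, counted with multiplicity. We call them the \emph{critical points}.

Finally, define Chebyshev polynomials of the second kind by
\[
 U_j=\frac{a^{j+1}-(t/a)^{j+1}}{a-t/a},\qquad Y=(a+t/a)^2 .
\]
For even $j$, $U_j=U_j(Y,t)$ is a homogeneous polynomial of degree $j/2$; for example $U_2=Y-t$. For every $k$, $Q_k(Y,t)=U_k^2$ is a homogeneous polynomial of degree $k$, monic in $Y$.

\section{The family near a critical point}\label{sec:critical}

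Let $p$ be a zero of $f$ of order $k$, let $X$ be the fibre over $p$, and put $e=k+1\geq2$. We choose the M\"obius coordinates such that $\tau(p)=0$ and $\varphi=\tau^e+\cdots$ has no terms $\tau^{e+1}$ and $\tau^{2e}$. A subscript $0$ denotes the value at $\tau=0$. The divisor $D=\divi(x_0)+D_\infty$ on $X$ is effective, of degree at most $d$.

\subsection{A formal trivialization}
Let $z$ and $w$ be the primitives of $\omega$ and $\eta$ on the universal cover of the fibre that vanish at a lift of one zero. We regard $w$ locally as a function of $(z,\tau)$ and set
\[
 \zeta=-\frac{\partial_\tau w|_{\tau=0}}{x_0},\qquad
 W=w(z_0+\tau\zeta,\tau)=\sum_{j\ge0}W_j\tau^j .
\]
A deck transformation adds $\sa+\tau\sfb$ to $z$ and $\sa'+\varphi\sfb'$ to $w$. As $\varphi'(0)=0$, it adds $\sfb$ to $\zeta$, and hence $\sa'+\varphi\sfb'$ to $W$. Thus $h=d\zeta/\omega$ is a meromorphic function on $X$. The classes $\sa$ and $\sfb$ have non-zero intersection number, so the bilinear relations give
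\begin{equation}\label{eq:area}
 \sum_{q\in X}\Res_q(\zeta\,\omega)\neq0 .
\end{equation}

For $q\in X$ let $(n_q,d_q)=(n_i,d_i)$ if $q=P_i$, and $(n_q,d_q)=(1,0)$ otherwise. Near a lift of a zero we use \emph{local determinations}: we subtract from $z$, $w$, $\zeta$ the quantities $\sa+\tau\sfb$, $\sa'+\varphi\sfb'$, $\sfb$ belonging to the relative cycle that ends there. By \eqref{eq:torsion}, $w$ then becomes a power series in $z^{1/n_q}$ and $\tau$ that vanishes to order at least $n_q-d_q$ in $z^{1/n_q}$. Near any other point $q$ we subtract $z_0(q)$ from $z$.

\begin{Lemma}\label{le:triv}
For every integer $J\le1/\mu-1$ there is a meromorphic function $w_*$ on the universal cover of $X$ with
\begin{equation}\label{eq:triv}
 W\equiv w_0+\varphi(\tau)\,w_*\pmod{\tau^J}.
\end{equation}
\end{Lemma}

\begin{proof}
The poles of $\zeta$ away from the zeros are bounded by $D$, and at a zero $\zeta$ vanishes to order at least $n_q-D(q)$. So, in local determinations, $W_j$ has divisor at least $\sum(n_i-d_i)P_i-jD$. Put $w_*=W_e$ if $e<J$, and $w_*=0$ otherwise. Let $\varphi_j$ be the coefficients of $\varphi$. For $0<j<J$ the function $W_j-\varphi_jw_*$ is single valued. By the torsion condition it agrees with its local determination at every zero. Its divisor is therefore bounded below by a divisor of degree at least $N-Jd>0$, so it vanishes.
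\end{proof}

\subsection{Local rigidity}
In this subsection all functions are Puiseux series in the local determination of $z$, and $\ord$ is the order in $z$. We write $y=dw_*/\omega$ and $\ff{a}{j}=a(a-1)\cdots(a-j+1)$.

\begin{Lemma}\label{le:rigid}
Suppose that \eqref{eq:triv} holds for some $J\ge20d$, and put $I=J/4$. Then $k\le d$ and $\varphi=\tau^e(1+O(\tau^{I/2}))$. At every pole of $h$ there are constants $c$ and $\rho,A\neq0$ such that
\begin{gather*}
 \zeta=c+\rho z^{-1}(1+O(z^I)),\qquad x_0=Az^k(1+O(z^I)),\\
 y=-A\rho^ez^{-e-1}(1+O(z^I)).
\end{gather*}
At all other points $\ord\zeta=0$ or $\ord\zeta\ge1$.
\end{Lemma}

\begin{proof}
Fix $q$ and expand $x(z,\tau)=\sum x_j(z)\tau^j$. Then $\ord x_j\ge-d_q/n_q>-1$. Differentiating \eqref{eq:triv} and applying Lagrange inversion gives
\begin{equation}\label{eq:lagrange}
 x(z,\tau)\equiv\sum_{l\ge0}\frac{(-\tau)^l}{l!}\,
 \partial_z^l\Bigl(\zeta^l\,(x_0+\varphi(\tau)y)\Bigr)\pmod{\tau^J}.
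\end{equation}
Write $\zeta=\rho z^{1-r}+\cdots$ with $\rho\ne0$. We may assume $r>0$, hence $r\ge1/n_q$. With $m=\ord x_0$ we have $n_qm+d_q=D(q)\le d$, so
\begin{equation}\label{eq:forbidden}
 m-jr<-d_q/n_q\qquad\text{for } j>d .
\end{equation}

\emph{The bound on $k$.} By \eqref{eq:area} there is a point with $r\ge2$. Let $j=\lfloor d\rfloor+1$. If $e>j$, then $x_j$ is a non-zero multiple of $\partial_z^j(\zeta^jx_0)$. At this point it has order exactly $m-jr$, contradicting \eqref{eq:forbidden}. So $e\le d+1$.

\emph{Leading terms.} Put $m_*=\min(m,\ord y+er)$ and $\beta_j=m_*+j(1-r)$. Let $A$ be the coefficient of $z^{m_*}$ in $x_0$, and $(-\rho)^eB$ that of $z^{m_*-er}$ in $y$. Then $(A,B)\ne(0,0)$. For $e\le j<J$, the coefficient of $z^{m_*-jr}$ in $x_j$ is
\[
 \frac{(-\rho)^j}{j!}\,\ff{\beta_j-e}{j-e}\,
 \Bigl(A\,\ff{\beta_j}{e}+B\,\ff{j}{e}\Bigr).
\]
It vanishes for $d+1<j<J$. The middle factor is non-zero if $\beta_j$ is negative or not an integer. Unless $r=1$ and $m_*\in\ZZ$, this happens for at least one of any two consecutive such $j$, hence for more than $e$ of them. The last factor then vanishes identically as a polynomial in $j$. Comparing roots and using $e\ge2$, we find $r=2$, $m_*=k$ and $(-\rho)^eB=-A\rho^e\neq0$.

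\emph{The case $r=1$, $m_*\in\ZZ$.} Suppose that $h$ has a pole. Let $i>0$ be the smallest positive exponent that occurs in one of $\zeta/\rho$, $z^{-m_*}x_0$, $(-\rho)^{-e}z^{e-m_*}y$, and let $\alpha,\beta,\gamma$ be the three coefficients. Then $0<i<1$. The coefficient of $z^{m_*+i-j}$ in $x_j$ vanishes for $d+2\le j<J$, which says
\[
 \ff{m_*+i}{e}\,(Aj\alpha+\beta)+\ff{j}{e}\,\bigl(B(j-e)\alpha+\gamma\bigr)=0 .
\]
Again this is an identity in $j$. As $e\ge2$, it forces $B\alpha=\gamma=A\alpha=\beta=0$, a contradiction.

\emph{Higher terms for $r=2$.} For $0<i<I$ let $\alpha,\beta,\gamma$ be the coefficients of $z^i$ in
\[
 z\zeta/\rho,\qquad z^{-k}x_0/A,\qquad -z^{e+1}y/(A\rho^e).
\]
If $l=i/2$ is an integer, let $\rho^l\varepsilon$ be the coefficient of $\tau^{e+l}$ in $\varphi$; otherwise put $\varepsilon=0$. For $e+i\le j<J$, the coefficient of $z^{k+i-2j}$ in $x_j$ vanishes. By \eqref{eq:lagrange}, the part of this coefficient that is linear in $\alpha,\beta,\gamma,\varepsilon$ is a non-zero multiple of
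\begin{equation}\label{eq:linear}
 (j\alpha+\beta)\,\ff{j-i}{e}-\bigl((j-e)\alpha+\gamma\bigr)\ff{j}{e}
 -\varepsilon\,\frac{\ff{j}{e+l}}{\ff{j-l}{l}} .
\end{equation}
Suppose that \eqref{eq:linear} vanishes for all these $j$. There are more than $e+l+1$ of them, so it vanishes as a rational function of $j$. Recall that $\varepsilon=0$ for $l=1$ and $l=e$. Setting $j=0$ gives $\beta=0$. Setting $j=1$ gives $\alpha=0$, provided that $i\ne1$. Once $\alpha=0$, we are left with $\gamma\ff{j-l}{l}+\varepsilon\ff{j-e}{l}=0$ if $l$ is an integer, and with $\gamma=0$ otherwise. Hence $\gamma=\varepsilon=0$.

Apply this first to the smallest non-integral $i<I$ with $(\alpha,\beta,\gamma)\ne0$. Only the linear part contributes there, so no such $i$ exists. Give $z$ weight $1$ and $\tau$ weight $2$. It follows that, modulo $\tau^J$, the terms of $x(z,\tau)$ of weight less than $k+I$ form a power series in $z$ and $\tau$. Let $c$ be the constant term of $\zeta$. Replacing $\zeta$ by $\zeta-c$ replaces the right side of \eqref{eq:lagrange} by $x(z+c\tau,\tau)$, which has the same property. So we may assume that $\alpha=0$ for $i=1$. Now the argument applies to the smallest integer $i<I$ with $(\alpha,\beta,\gamma,\varepsilon)\neq0$, and shows that there is none.
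\end{proof}

\subsection{The Chebyshev model}
Put
\[
 R=\Bigl\lceil\frac{k}{30\mu}\Bigr\rceil,\qquad E=\sum_i\Bigl\lfloor \frac{2d_i}k\Bigr\rfloor P_i .
\]

\begin{Prop}\label{prop:model}
After multiplying $\eta$ by a constant, there is a function $Y$ on the family over $\CC[\tau]/\tau^{R+k}$, with poles bounded by $E$, such that the following hold modulo $\tau^{R+k}$.
\begin{enumerate}
\item $x^2\equiv Q_k(Y,\tau)$. If $d_i>0$, the pole order of $x$ at $P_i$ is at most that of $x_0$.
\item Near a zero $q$ of $Y_0$ we have $Y=z^2/\rho_q+(\text{terms of weight}>2)$, where $z$ has weight $1$ and $\tau$ weight $2$. Moreover $\sum_qn_q\rho_q\ne0$.
\item For even $i,j\le\max(2k,6)$, the polynomials $U_j=U_j(Y,\tau)$ satisfy $\av{U_iU_j}\equiv\delta_{ij}\tau^j$. For $j=2,4,6$, the section $\Theta(U_j\omega)$ is divisible by $\tau^j$.
\end{enumerate}
\end{Prop}

\begin{proof}
Apply Lemmas~\ref{le:triv} and \ref{le:rigid} with $J=\lfloor1/\mu\rfloor-1$, and put $Y_0=-1/h$. At a pole of $h$ the function $x_0^2/Y_0^k$ is a non-zero constant up to $O(z^I)$. Its poles are bounded by $2D_\infty$, and $I>2d$. So it is constant, and we rescale $\eta$ to get $x_0^2=Y_0^k$. Thus the poles of $h$ are the zeros of $x_0$, and $\sum n_q\le d/k$, where the sum runs over these points.

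If $q$ is a zero of $\omega$ with $\ord\zeta\le0$, then $n_q\le D(q)\le d<1/\mu$. By \eqref{eq:di} we get $d_q=0$, so $x_0(q)=0$. Hence $\ord\zeta\ge1$ at every zero of $\omega$ that is not a pole of $h$, and this includes all $P_i$ with $d_i>0$. At such points the substitution $z=z_0+\tau\zeta$ is a holomorphic change of coordinates. There are two consequences.

First, $y+x_0Y_0^{-e}$ has poles bounded by $D_\infty$ and vanishes to order at least $I-e-1>d$ at the poles of $h$. So $y=-x_0Y_0^{-e}$.

Second, $W_j$ has divisor at least $\sum(n_i-d_i)P_i-2j\sum n_qq$. The proof of Lemma~\ref{le:triv} now gives \eqref{eq:triv} modulo $\tau^J$ for all $J\le k(1/\mu-1)/2$. We may therefore apply Lemma~\ref{le:rigid} again with $J=\lfloor k/(3\mu)\rfloor$. Then $I/2\geq R+k+1$.

Away from the poles of $h$, we use $z=z_0+\tau\zeta$ to identify the formal family with the constant one, and define
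\[
 Y=Y_0+2\tau+\tau^2/Y_0 .
\]
With $a^2=Y_0$ we have $Y=(a+\tau/a)^2$ and
\[
 x\equiv\frac{x_0+\tau^ey}{1+\tau h}=x_0\sum_{i=0}^k(\tau/Y_0)^i=\pm U_k .
\]
This proves (1). At a pole $q$ of $h$, Lemma~\ref{le:rigid} gives $z-c\tau=\sqrt{\rho_q}\,(a+\tau/a)$ up to terms of weight at least $I+1$. So $Y$ is regular at $q$ modulo $\tau^{R+k}$ and has the form claimed in (2). The last assertion of (2) is \eqref{eq:area}.

The Kodaira--Spencer class is represented by $\zeta\partial_z$ on punctured discs around the poles of $h$. Hence
\[
 \av F=\sum_q\Res_q(\zeta F\,dz)\Big/\sum_qn_q\rho_q .
\]
Let $F$ be a polynomial in $Y$ and $\tau$ as in (3), multiplied by $\beta/\omega$ for a holomorphic family of forms $\beta$. All powers of $z$ in $F$ have exponent greater than $-1$. The non-integral ones do not contribute to the residue modulo $\tau^{R+k}$. We may thus treat $F$ as a power series in $a+\tau/a$ and $\tau$. The residue at $q$ is then $n_q\rho_q$ times the constant term in $a$ of $(1-\tau/a^2)F$. The constant term of $(1-\tau/a^2)U_iU_j$ is $\delta_{ij}\tau^j$ for all $i,j\geq0$, and (3) follows.
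\end{proof}

\section{From the critical points to the whole curve}\label{sec:global}

\subsection{The orders of the critical points}

\begin{Lemma}\label{le:sameorder}
All critical points have the same order $k$.
\end{Lemma}

\begin{proof}
Since $Q_k=U_0\tau^k+U_2\tau^{k-1}+\dots+U_{2k}$, Proposition~\ref{prop:model} gives
\[
 f\equiv\tau^k,\qquad \av{x^4}\equiv(k+1)\tau^{2k}\pmod{\tau^{R+k}}
\]
at a critical point of order $k$. The orders are at most $d$ and add up to $2\mu\ell$. So for some $k$ there are at least $2\mu\ell/(dk)$ critical points of order $k$. The section $\av{x^4}-(k+1)f^2$ of $\cM^4$ then has at least $\ell/(15d)>4\mu\ell$ zeros, and must vanish. Expanding it at any other critical point gives the claim.
\end{proof}

Let $\cN$ be the line bundle of the reduced divisor of critical points and $t$ its canonical section. Then $\deg\cN=2\mu\ell/k$, and we identify $\cN^k$ with $\cM^2$ so that $t^k=f$. At each critical point we trivialize $\cN$, compatibly with $\cM^2$, so that $t\equiv\tau$ modulo $\tau^R$.

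Call a critical point \emph{good} if none of the leading coefficients of $x$ along the $P_i$ with $d_i>0$ vanishes there. These coefficients have at most $d\mu\ell$ zeros in total. By Proposition~\ref{prop:model}(1), a zero at a critical point has order at least $R$. Hence at least half of the critical points are good.

\subsection{Extracting the Chebyshev root}

\begin{Prop}\label{prop:root}
After shrinking $\Gamma$, there is a section $Y$ of $\pi^*\cN(E)$ that agrees modulo $\tau^R$, at every critical point, with the function of Proposition~\ref{prop:model}.
\end{Prop}

\begin{proof}
We first find a function $G$ with $Q_k(G,t)=x^2$. Number the zeros so that $d_1>0$. Let $c_0$ be the leading coefficient of $x$ along $P_1$ and $\xi$ a local coordinate there. Looking at a good point, we see that $\nu=2d_1/k$ is an integer. In particular $n_1\ge k/(2\mu)$.

The equation $Q_k(\Upsilon,t)=x^2$ has one Laurent series solution $\Upsilon=\gamma_0\xi^{-\nu}+\cdots$ for each root $\gamma_0$ of $\gamma_0^k=c_0^2$. These roots define a cover of $\overline C$ of degree $k$. Above a good point the cover is unramified, and at one of the $k$ preimages $\Upsilon$ agrees with $Y$ modulo $\tau^R$. We mark that preimage. Some component $C'$ of the cover contains at least $\deg(C'/\overline C)\,\mu\ell/k^2$ marked points. We work over $C'$ and divide all degrees by $\deg(C'/\overline C)$.

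The quotient $c_0^\nu/\gamma_0$ is holomorphic. Substituting $\xi=c_0\xi'$ in the equation therefore shows that $\Upsilon\xi^\nu/\gamma_0$ is a power series in $\xi'$ with holomorphic coefficients. So $c_0^{M+\nu}\Upsilon$ is holomorphic on the base modulo $\xi^M$, where we take $M=\lfloor4d\rfloor+1\le 9d/2$. Put $E'=E-\nu P_1$ and $\cB=\pi_*\omega_\pi(MP_1-E')$. The formula
\[
 \Lambda(\beta)=c_0^{M+\nu}\Res_{P_1}(\Upsilon\beta)
\]
defines a map from $\cB$ to a line bundle of degree at most $\deg\cN+(M+\nu)\mu\ell\le8d\mu\ell$. By the residue theorem for $Y\beta$, it vanishes to order at least $R$ at the marked points. If $\Lambda\ne0$, its image $\mathcal Q$ thus satisfies
\begin{equation}\label{eq:upper}
 \deg\mathcal Q\le8d\mu\ell-\frac{\ell}{30k}.
\end{equation}

On the other hand, $\cB'=\pi_*\omega_\pi(MP_1)$ is an extension of line bundles of degree at least $-M\ell/n_1\geq-9d\mu\ell/k$ by $\cH$. Hence all its quotients have slope at least $-9d\mu\ell/k$. The sheaf $\cB'/\cB$ embeds in $\pi_*(\omega_\pi|_{E'})$. The latter has rank at most $2d/k$ and is filtered by line bundles of degree between $0$ and $2\mu\ell/k$. The sheaf $\cB'/\ker\Lambda$ has rank at most $3d/k$ and is an extension of $\cB'/\cB$ by $\mathcal Q$. Therefore
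\[
 \deg\mathcal Q\ge-\frac{27d^2\mu\ell}{k^2}-\frac{4d\mu\ell}{k^2}\ge-\frac{29d^2\mu\ell}{k^2}.
\]
Together with \eqref{eq:upper} and $k\le d$, this gives $1\le1110\,\mu d^2$, contradicting \eqref{eq:hyp}. So $\Lambda=0$.

By Serre duality there is a function $G$ on the generic fibre over $C'$, with poles bounded by $E$, such that $G\equiv\Upsilon$ modulo $\xi^M$. The function $Q_k(G,t)-x^2$ has at most $2d$ poles and vanishes at $P_1$ to order at least $M-2d>2d$. So it is zero. Since $Q_k$ is monic, $G$ extends over all fibres, with poles bounded by $E$.

Two different solutions $G$ cannot agree on a smooth fibre. Otherwise $\partial_YQ_k(G,t)$ would vanish on that fibre, and $G$ and $x$ would be constant there. So $G$ is defined over an unramified cover of $C$, and after shrinking $\Gamma$ over $C$ itself.

It remains to compare $G$ with $Y$ at an arbitrary critical point. There $G_0=\epsilon Y_0$ with $\epsilon^k=1$. Choose $b\in\CC$ such that $Q_k(\epsilon Y+b\tau,\tau)-Q_k(Y,\tau)$, as a polynomial in $Y$ and $\tau$, is divisible by $\tau^2$. Suppose that this polynomial is non-zero, with first term a multiple of $\tau^jY^{k-j}$, where $2\le j\le k$. Then $G-\epsilon Y-b\tau$ starts with a non-zero multiple of $\tau^jY_0^{1-j}$. This is impossible, as it is regular at the zeros of $Y_0$. Hence $G\equiv\epsilon Y+b\tau$ modulo $\tau^R$.

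Put $G_1=G-\av G$. By Proposition~\ref{prop:model}(3),
\[
 G_1\equiv\epsilon U_2,\qquad\av{G_1^2}\equiv\epsilon^2\tau^2,\qquad\av{G_1^3}\equiv\epsilon^3\tau^3 .
\]
So $\av{G_1^2}/t^2$ and $\av{G_1^3}/t^3$ are holomorphic functions on $\overline C$, hence constant. Thus $\epsilon$ is the same at all critical points, and $\epsilon^{-1}G_1+t$ is the required section.
\end{proof}

\subsection{New summands}

\begin{Prop}\label{prop:flat}
For $j=2,4,6$ the form $U_j(Y,t)\,\omega$ spans the $(1,0)$-part of a complex sub-variation of Hodge structure of rank two, and $\av{U_j^2}=t^j$.
\end{Prop}

\begin{proof}
By \eqref{eq:di} the form is holomorphic, so it defines a map $L\otimes\cN^{-j/2}\to\cH$. By Propositions~\ref{prop:model}(3) and \ref{prop:root}, $\Theta(U_j\omega)$ is divisible by $t^j$. In particular $\av{U_j^2}/t^j$ is a constant, which equals $1$. Thus $t^{-j}\Theta(U_j\omega)$ defines a non-zero map $L^{-1}\otimes\cN^{j/2}\to\cH^*$. The images of the two maps form a $\Theta$-invariant subsheaf of degree zero, and fact (c) applies.
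\end{proof}

\section{The wave equation}\label{sec:wave}

Away from the critical points put $u=Y/t-1$. The three functions $U_j/t^{j/2}$ of Proposition~\ref{prop:flat} are
\[
 F_2=u,\qquad F_4=u^2-u-1,\qquad F_6=u^3-2u^2-u+1 .
\]
The periods of $F_j\omega$ solve a differential equation of order two in $\tau$. Since $\av{F_j^2}=1$, its Wronskian is constant, so the equation reads $\Pi''+S_j\Pi=0$. Put $S=S_2$ and $\kappa=-S/8$.

At a critical point some period of $u\omega$ has a simple pole, so
\begin{equation}\label{eq:kappap}
 \kappa=\frac1{4\tau^2}+O(1/\tau).
\end{equation}
At a cusp, let $\tau$ be the standard coordinate and $\mathsf q=e^{2\pi i\tau}$ the local parameter. The form $u\omega$ has a non-zero residue at some node, because $\av{u^2}=1$. The corresponding period is a unit in $\CC\{\mathsf q\}$. So $\kappa$ is holomorphic in $\mathsf q$ and vanishes at $\mathsf q=0$.

\begin{Prop}\label{prop:wave}
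Put $\chi=\sqrt{Y/t}=2\cosh\theta$ and $\psi=\omega/d\chi$. As functions of $(\theta,\tau)$,
\begin{equation}\label{eq:wave}
 z_{\tau\tau}=\kappa\,(z_{\theta\theta}-2\coth\theta\;z_\theta),\qquad
 \psi_{\tau\tau}=\kappa\,(\psi_{\theta\theta}-\psi).
\end{equation}
\end{Prop}

\begin{proof}
We first use the variables $(z,\tau)$. Let $\tilde w$ be the primitive of $u\omega$ that vanishes at a lift of $P_1$, and set
\[
 H=\tilde w_{\tau\tau}+S\tilde w,\qquad \Delta=u_\tau^2-u_zH .
\]
Differentiating $\tilde w(z+\sa+\tau\sfb,\tau)=\tilde w(z,\tau)+\Pi(\tau)$ shows that a deck transformation $\gamma$ acts by
\[
 u_\tau\circ\gamma+\sfb u_z=u_\tau,\qquad
 H\circ\gamma+2\sfb\,(u_\tau\circ\gamma)+\sfb^2u_z=H .
\]
Hence $\Delta$ is a meromorphic function on the fibre, regular away from the zeros. The same computation near $P_i$ gives $\Delta=\Delta_i-H_iu_z$. Here $\Delta_i$ is formed with the primitives of $\omega$ and $u\omega$ that vanish at $P_i$, and has a pole of order at most $4d_i/k$. The coefficient $H_i$ depends only on $\tau$, and $H_1=0$.

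Let $F=F_j(u)$, and let $\Phi$ be a primitive of $F\omega$ with periods $\Pi$. By the same formulas, $\Phi_{\tau\tau}-F'H$ has periods $\Pi''=-S_j\Pi$. Since $H_z=u_{\tau\tau}+Su$, its $z$-derivative is $\Delta F''-SuF'$. So the form
\[
 (\Delta F''-SuF'+S_jF)\,\omega
\]
is exact. Its primitive has at most $4d$ poles, which come from the terms $H_iF''du$. At $P_1$ the form vanishes to order at least $n_1-1-6d_1>4d$. Therefore
\[
 \Delta F''-SuF'+S_jF=0 .
\]
For $j=4$ this shows that $\Delta$ is a polynomial in $u$. For $j=6$, setting $u=2/3$ gives $S_6=6S$, and then $\Delta=-\frac12S(u+1)(u-3)$. Since $u=1+2\cosh2\theta$, this means $\Delta=\kappa\,(du/d\theta)^2$.

Now use the variables $(u,\tau)$. From $z_\tau=-u_\tau/u_z$ we get
\[
 z_{\tau\tau}=\frac{(u_\tau^2/u_z)_z-u_{\tau\tau}}{u_z}=(\Delta z_u)_u+Su\,z_u .
\]
Written in terms of $\theta$, this is the first equation. The second follows by differentiating it and using $z_\theta=2\psi\sinh\theta$.
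\end{proof}

\section{Solving the wave equation}\label{sec:solve}

Let $s$ be a primitive of $\sqrt\kappa\,d\tau$. The characteristics of \eqref{eq:wave} are the curves $\theta=\pm s+\alpha$ with $\alpha$ constant.

\subsection{Algebraic solutions along a characteristic}

\begin{Lemma}\label{le:exponent}
Put $\vartheta=\theta-s-\alpha$. Let $G=\sum_{j\ge0}c_j(\tau)\vartheta^{\beta+j}$ solve the second equation of \eqref{eq:wave}, with $c_0\ne0$, $\beta\in\QQ$, $\beta>-1$ and $\beta\ne0$. Suppose that for every $\tau$ there is a non-trivial polynomial relation of bounded degree between $G$ and $e^\vartheta$. Then $\beta=-1/2$. Moreover, $G$ is unique up to a constant factor and, as a function of $(\vartheta,\tau)$, does not depend on $\alpha$.
\end{Lemma}

\begin{proof}
The equation says that $c_0\sqrt{s'}$ is constant and that
\[
 \bigl(c_j\sqrt{s'}\bigr)'=\frac{c_{j-1}''+\kappa c_{j-1}}{2(\beta+j)\sqrt{s'}}\qquad(j\ge1).
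\]
Continue the $c_j$ analytically to a cusp. The existence of a relation of bounded degree is a rank condition, so it persists. Passing to the standard coordinate at the cusp multiplies $G$ by a function of $\tau$ and does not change $s$.

At the cusp $s$ has a finite limit $s_0$. With $\varepsilon=s-s_0$ we have $s'=a\varepsilon\,(1+O(\mathsf q))$ for some $a\neq0$. By induction each $c_j$ is a polynomial in $\tau$ whose coefficients are Puiseux series in $\mathsf q$. Its leading term is $a_j\varepsilon^{-j-1/2}$, where $a_0\ne0$ and
\[
 a_j=-\frac{(j-1/2)^2}{2j(\beta+j)}\,a_{j-1}.
\]
Substitute $\vartheta=\varepsilon\vartheta'$. Then $\varepsilon^{1/2-\beta}G$ converges coefficientwise to
\[
 a_0\,\vartheta'^{\,\beta}\;{}_2F_1\bigl(\tfrac12,\tfrac12;\beta+1;-\vartheta'/2\bigr),
\]
and $(e^\vartheta-1)/\varepsilon$ converges to $\vartheta'$. We normalize the polynomial relations between these two series and pass to a convergent subsequence. This shows that the hypergeometric function is algebraic. Its expansion at infinity contains a logarithm, with coefficient proportional to $\Gamma(\beta+1)/\Gamma(\beta+\frac12)$. Hence $\beta=-1/2$.

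Given two such solutions, regarded as functions of $(\vartheta,\tau)$, some non-trivial constant linear combination has no term $\vartheta^{-1/2}$. If it were non-zero, it would satisfy the hypotheses with $\beta\ge1/2$. So it vanishes.
\end{proof}

\subsection{The branch points}
Fix a good critical point, with coordinate $\tau$ as in Section~\ref{sec:critical}, and let $\tau$ vary in a small sector at $0$. The degree of $Y$ on the fibres is constant near $\tau=0$. By \eqref{eq:kappap} we can choose $s$ such that $\sqrt t\,e^s\to1$ as $\tau\to0$. We regard $\psi$ as an algebraic function of $\chi$ and consider all its branches, for both signs of $\sqrt{Y/t}$. Since $\omega$ is holomorphic, they vanish at $\chi=\infty$ and have only exponents greater than $-1$ at finite points.

\begin{Lemma}\label{le:branch}
For small $\tau\ne0$ no branch of $\psi$ has a zero in $\CC^*$. The finite singular points have the form $\chi=2\cosh(s+\alpha_i)$ for finitely many constants $\alpha_i$. At such a point, each singular branch is the sum of a holomorphic function and a non-zero multiple of $G(\theta-s-\alpha_i,\tau)$. Here $G$ is the solution of Lemma~\ref{le:exponent}, which is the same for all $i$.
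\end{Lemma}

\begin{proof}
The solutions of $Y=4t$ lie near the zeros $q$ of $Y_0$. After the substitution $z=\sqrt\tau z'$, Proposition~\ref{prop:model}(2) shows that $Y/t$ tends to $z'^2/\rho_q$. So the $2n_q$ solutions near $q$ are simple and are not zeros of $\omega$. Hence all branches are holomorphic and non-zero at $\chi=\pm2$.

At any other finite point, $\theta$ is a local coordinate. Suppose that a branch is singular along $\theta=\theta_0(\tau)$. Group the terms of its Puiseux expansion by their exponents modulo $\ZZ$. Each group is a linear combination of branches, hence an algebraic solution of \eqref{eq:wave}. For a non-integral group the most singular terms of the equation give $\theta_0'^2=\kappa$. So $\theta_0$ is a characteristic, which we write as $s+\alpha$ after replacing $\theta$ by $-\theta$ if necessary. Lemma~\ref{le:exponent} shows that the only non-integral group is a multiple of $G$.

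Suppose that a holomorphic branch vanishes along $\theta=\theta_0(\tau)$, with $\chi\ne0$ there. The corresponding point of the fibre is a zero $P_i$ of $\omega$. By \eqref{eq:torsion}, $z(P_i)$ is linear in $\tau$. So $z-z(P_i)$ solves the first equation of \eqref{eq:wave} and vanishes to order at least two. Again $\theta_0$ is a characteristic. This contradicts Lemma~\ref{le:exponent}, applied to $\psi$ with $\beta\geq1$.
\end{proof}

Put $v=\sqrt Y=\sqrt t\,\chi$. In this coordinate the singular points converge to $e^{\alpha_i}\ne0$ as $\tau\to0$. So there is a fixed disc $|v|<\epsilon$ on which all branches are holomorphic for small $\tau$. Its preimage in the $\theta$-plane contains a strip around the imaginary axis, whose width tends to infinity as $\tau\to0$.

\begin{Lemma}\label{le:period}
There is an integer $n\geq1$ such that $e^{2n\alpha_i}$ does not depend on $i$, and such that every branch of $\psi$ on this strip is invariant under $\theta\mapsto\theta+2\pi i/n$.
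\end{Lemma}

\begin{proof}
Let $V$ be the span of the branches of $\psi$ on the strip. Let $V_i\subset V$ be the span of the analytic continuations of $G(\theta-s-\alpha_i,\tau)$ to the strip. The monodromy group acting on $V$ is finite and is generated by the local monodromies at finite points. So $V$ is the sum of the $V_i$ and of the invariants. An invariant is a rational function of $\chi$ without finite poles that vanishes at infinity. Hence $V=\sum V_i$.

Every element of $V$ is a holomorphic function of $\chi$, so it has an expansion $\sum_{a\ge0}\gamma_a\cosh(a\theta)$. Translation by $\alpha_i-\alpha_1$ carries $V_1$ onto $V_i$, since the strip is wide. The translate is again an even function of $\theta$. So $e^{2a(\alpha_i-\alpha_1)}=1$ for every frequency $a$ that occurs in $V_1$, and the same frequencies occur in all $V_i$. As $G$ is not constant, some $a>0$ occurs. Take $n$ to be the greatest common divisor of these frequencies.
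\end{proof}

\subsection{The critical fibre}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be the fibre over the good critical point. Let $\widehat X$ be a component of the normalization of the curve $v^2=Y_0$ over $X$, and consider the algebraic function $\Psi=\omega/dv$ on it.

We let $\tau\to0$ in Lemmas~\ref{le:branch} and \ref{le:period}. On the circle $|v|=\epsilon/2$, translation of $\theta$ by $2\pi i/n$ becomes rotation of $v$ by $2\pi/n$. So every branch of $\Psi$ at $v=0$ is a power series in $v^n$. Its constant term is $\pm\sqrt{\rho_q}\ne0$, by Proposition~\ref{prop:model}(2). After rescaling $v$, the finite singular points lie over $v^n=\pm2$. By Hurwitz's theorem, applied on the local double covers at the singular points, $\Psi$ has no finite zeros, and each singular branch has a simple pole on the local double cover.

Thus $\Psi=\gamma(v^n)$ for an algebraic function $\gamma(T)$. Its Riemann surface $\Sigma\to\PP^1$ is branched only over $2$, $-2$ and $\infty$, with ramification indices at most two over $\pm2$. The function $\gamma$ vanishes over $\infty$. Elsewhere its divisor consists of simple poles at the ramification points. The monodromy group of $\Sigma$ is generated by two involutions. Up to the sign of $T$, this leaves two cases.

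In the first case $T=T_m(y)$, and $\gamma$ is a multiple of $1/T_m'(y)$ with $m\ge2$. Then $(v,y)$ maps $\widehat X$ onto $P_{m,n}$, and $\omega$ is a multiple of the pullback of the form in \eqref{eq:BM}.

In the second case $T=y^m+y^{-m}$, and $\gamma$ is a multiple of $y^a/(y^m-y^{-m})$ with $|a|<m$. The sum of $\gamma^2$ over the fibre $T=0$ is a non-zero multiple of $\sum n_q\rho_q$, which is non-zero. It is also a multiple of $\sum_{y^{2m}=-1}y^{2a}$. This forces $a=0$. So $\omega$ is a multiple of $dv/\sqrt{v^{2n}-4}$, and $\widehat X$ covers $P_{2,2n}$.

In both cases $\widehat X$ is a translation cover both of $X$ and of one of the surfaces \eqref{eq:BM}. Since $K\ne\QQ$, it does not cover a torus. So it has a unique primitive quotient \cite[Theorem~2.6]{Mo06b}, which is therefore the primitive quotient of both surfaces.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
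Here we no longer assume \eqref{eq:hyp}. Let $P$ be the zero, and let $\delta\geq2$ be the degree of $x$ on a general fibre. Put $\mathcal E=\pi_*\cO(\delta P)$. The quotient $\mathcal E/\cO$ is the kernel of the map from the bundle of principal parts of order $\delta$ along $P$ to $\cH^*$. That bundle has degree $-\ell\,\delta(\delta+1)/(4g-2)$ by fact (b). The image of the map has degree at most zero by fact (c). Hence
\[
 \deg\mathcal E\ge-\ell\,\frac{\delta(\delta+1)}{4g-2}.
\]
On the other hand, $\mathcal E\otimes L$ is a subsheaf of $\cH$ that contains the direct summand $L_\sigma$. A complement of $L_\sigma$ in it has slope at most $\ell$, so $\deg\mathcal E\le-\mu\ell$. If $\delta\le g^{1/6}/4$, we obtain
\[
 \mu\le\frac{\delta(\delta+1)}{4g-2}\le\frac{3\delta^2/2}{3g}\le\frac{g^{-2/3}}{32},
\]
and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{thebibliography}{McM23}

\bibitem[BHM16]{BHM16} M.~Bainbridge, P.~Habegger, M.~M\"oller, \emph{Teichm\"uller curves in genus three and just likely intersections in $\mathbf G_m^n\times\mathbf G_a^n$}, Publ. Math. IH\'ES 124 (2016).

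\bibitem[BF22]{BF22} J.~Boulanger, S.~Freedman, \emph{There are no primitive Teichm\"uller curves in $\mathrm{Prym}(2,2)$}, arXiv:2211.09737.

\bibitem[BM10]{BM10} I.~Bouw, M.~M\"oller, \emph{Teichm\"uller curves, triangle groups, and Lyapunov exponents}, Ann. of Math. 172 (2010).

\bibitem[CM12]{CM12} D.~Chen, M.~M\"oller, \emph{Nonvarying sums of Lyapunov exponents of Abelian differentials in low genus}, Geom. Topol. 16 (2012).

\bibitem[EFW18]{EFW18} A.~Eskin, S.~Filip, A.~Wright, \emph{The algebraic hull of the Kontsevich--Zorich cocycle}, Ann. of Math. 188 (2018).

\bibitem[Hoo13]{Hoo13} W.~P.~Hooper, \emph{Grid graphs and lattice surfaces}, Int. Math. Res. Not. (2013).

\bibitem[Lam26]{Lam} Y.~H.~J.~Lam, \emph{Invariant subvarieties, reflection groups, and non-abelian Hodge theory}, arXiv:2612.23333.

\bibitem[LM17]{LM17} E.~Lanneau, M.~M\"oller, \emph{Non-existence and finiteness results for Teichm\"uller curves in Prym loci}, arXiv:1704.03210.

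\bibitem[Lee26a]{Lee1} M.~Lee, \emph{Complete classification of algebraically primitive Teichm\"uller curves in $\Omega\cM_g(g-1,g-1)^{\mathrm{hyp}}$}, arXiv:2609.24587.

\bibitem[Lee26b]{Lee2} M.~Lee, \emph{Algebraically primitive Teichm\"uller curves in $\Omega\cM_g(2g-2)^{\mathrm{hyp}}$}, arXiv:2609.26903.

\bibitem[McM05]{McM05} C.~McMullen, \emph{Teichm\"uller curves in genus two: discriminant and spin}, Math. Ann. 333 (2005).

\bibitem[McM06]{McM06} C.~McMullen, \emph{Teichm\"uller curves in genus two: torsion divisors and ratios of sines}, Invent. Math. 165 (2006).

\bibitem[McM23]{McM23} C.~McMullen, \emph{Billiards and Teichm\"uller curves}, Bull. Amer. Math. Soc. 60 (2023).

\bibitem[M\"o06a]{Mo06a} M.~M\"oller, \emph{Variations of Hodge structures of a Teichm\"uller curve}, J. Amer. Math. Soc. 19 (2006).

\bibitem[M\"o06b]{Mo06b} M.~M\"oller, \emph{Periodic points on Veech surfaces and the Mordell--Weil group over a Teichm\"uller curve}, Invent. Math. 165 (2006).

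\bibitem[Sim90]{Sim90} C.~Simpson, \emph{Harmonic bundles on noncompact curves}, J. Amer. Math. Soc. 3 (1990).

\bibitem[VZ04]{VZ04} E.~Viehweg, K.~Zuo, \emph{A characterization of certain Shimura curves in the moduli stack of abelian varieties}, J. Differential Geom. 66 (2004).

\bibitem[Win22]{Win22} K.~Winsor, \emph{Uniqueness of the Veech 14-gon}, arXiv:2210.09702.

\bibitem[Wri13]{Wri13} A.~Wright, \emph{Schwarz triangle mappings and Teichm\"uller curves: the Veech--Ward--Bouw--M\"oller curves}, Geom. Funct. Anal. 23 (2013).

\bibitem[YZ12]{YZ13} F.~Yu, K.~Zuo, \emph{Weierstrass filtration on Teichm\"uller curves and Lyapunov exponents: upper bounds}, arXiv:1209.2733.

\end{thebibliography}

\end{document}
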